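\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage,enumerate,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{t:regular}}
\newtheorem*{thmB}{Theorem \ref{t:noPI}}
\newtheorem*{thmC}{Theorem \ref{t:nodiff}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Volume growth and Poincar\'e inequalities for vector fields]{Volume growth, Poincar\'e inequalities and differentiability for vector fields of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
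For every $k$ we construct a rank two distribution of class $C^k$ on $\R^{2k+4}$ whose Carnot--Carath\'eodory metric makes Lebesgue measure Ahlfors regular, but which supports no $p$-Poincar\'e inequality with $p<\infty$. The inequality fails at every point and for every doubling measure. Moreover, Rademacher's theorem fails on every set of positive measure, whatever chart is used.

The examples do satisfy the $\infty$-Poincar\'e inequality. They cannot be made $C^\infty$, since for smooth vector fields doubling implies the Poincar\'e inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A family of vector fields on Euclidean space determines a metric, the Carnot--Carath\'eodory metric, in which one may travel only in the directions of the fields. Much of the analysis of such a family rests on two properties of this metric: that Lebesgue measure is doubling, and that balls support a Poincar\'e inequality. Together they give Sobolev and isoperimetric inequalities and regularity for degenerate elliptic equations, even if the fields are only Lipschitz; see Garofalo--Nhieu \cite{GN} and Haj\l asz--Koskela \cite{HaK}. By Cheeger's theorem \cite{Ch}, they also imply that Lipschitz functions are differentiable almost everywhere.

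For smooth fields satisfying H\"ormander's bracket condition, doubling was proved by Nagel, Stein and Wainger \cite{NSW} and the Poincar\'e inequality by Jerison \cite{Je}. These results have been extended to fields with just enough derivatives for the relevant brackets to be Lipschitz \cite{BBP,MM}. Lanconelli and Morbidelli \cite{LM} gave a method that needs no brackets, but asks for a suitable parametrization of balls.

It is natural to ask whether the second property follows from the first. In general metric spaces it does not, since there may be very few curves. Lipschitz vector fields, however, have flows that almost preserve volume, and so every horizontal curve belongs to a family of positive measure. For left invariant fields on a unimodular Lie group this is enough to deduce the Poincar\'e inequality from doubling, by an argument of Varopoulos \cite{Va}. The implication is also true for arbitrary smooth fields, as we recall in Proposition \ref{p:smooth}.

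Two lines of work bear on the question for fields of finite smoothness. For degenerate diagonal systems such as $\partial_x,\ w(x)\partial_z$, the Poincar\'e inequality is tied to a reverse H\"older condition on $w$ (Franchi \cite{Fr}, Sawyer--Wheeden \cite{SW}), whereas the volume of a ball only sees the maximum of $w$. This points to a gap between the two properties near the set where the fields degenerate. In the other direction, Eriksson-Bique and Le Donne \cite{EL} recently studied the nondegenerate pair $\partial_{x_1}$, $\sum_{i\geq 2} f(x_1)^{i-2}\partial_{x_i}$, where $f$ is continuous and has doubling oscillation. They compute the volume of balls, and prove the Poincar\'e inequality under a reverse doubling condition on $f$. By their volume formula, this condition is automatic when the measure is Ahlfors regular.

We show that in general no amount of finite smoothness makes the implication true, even for distributions of constant rank and even if doubling is strengthened to Ahlfors regularity. For each integer $k\geq 0$ we construct, in Section \ref{s:construction}, two pointwise linearly independent vector fields $X,Y$ of class $C^k$ on $\R^{2k+4}$. Let $d$ be their Carnot--Carath\'eodory metric. Its balls are as regular as one could ask.

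\begin{thmA}
The metric $d$ is complete, geodesic and linearly locally contractible, and it induces the Euclidean topology. Lebesgue measure is Ahlfors $Q$-regular for $d$, with $Q=2k^2+5k+9/2$, and supports an $\infty$-Poincar\'e inequality.
\end{thmA}

Nevertheless there is no Poincar\'e inequality with a finite exponent. Neither localizing nor changing the measure helps.

\begin{thmB}
Let $\mu$ be any doubling measure on $(\R^{2k+4},d)$ and let $1\leq p<\infty$. Then the $p$-Poincar\'e inequality for $\mu$ fails at every point.
\end{thmB}

One might still hope that the qualitative part of the theory survives. Indeed, the Poincar\'e inequality can be destroyed by deleting a set of small measure, while differentiability of Lipschitz functions cannot. Our last theorem rules this out.

\begin{thmC}
Let $\mu$ be any doubling measure on $(\R^{2k+4},d)$. Then no Borel set of positive $\mu$-measure is a Lipschitz differentiability space.
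\end{thmC}

The $\infty$-Poincar\'e inequality was studied in \cite{DJS}, and doubling spaces that satisfy it but satisfy no $p$-Poincar\'e inequality were found in \cite{DSW}. Theorems \ref{t:regular} and \ref{t:nodiff} show that it does not imply Cheeger's theorem on any set of positive measure, even on an Ahlfors regular geodesic manifold.

We now describe the construction. As in \cite{EL}, we take $X=\partial_x$ and let $Y$ have coefficients that depend only on $x$. Our coefficients are $1,x,\ldots,x^{2k}$ and two further functions $f_1,f_2$. The size of a ball over an interval $I$ is then governed by the distances of $f_1$ and $f_2$ from the polynomials on $I$. We arrange for the product of these two distances to be comparable to a fixed power of $|I|$, which gives Ahlfors regularity and leaves us free to vary each factor. In certain long ranges of scales, $f_1$ is very close to a polynomial except on a collection of thin spikes. Progress in the corresponding direction is then possible only by running along a spike. The metric takes full advantage of the spikes, but every doubling measure gives them little mass.

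The distances are prescribed by a multiplicative cascade of the kind Kahane \cite{Ka} used to build singular doubling measures. They are realized by wavelet series, a device familiar from multifractal analysis \cite{BS}. To prove Theorem \ref{t:nodiff} we add up functions that oscillate at widely separated scales, following Bate \cite{Ba} and Bate--Li \cite[Section 5]{BL}. As in Schioppa \cite{Sc}, we produce more independent functions than a chart can accommodate. We do not claim that the dimension $2k+4$ is the least possible.

The paper is arranged as follows. Section \ref{s:prelim} fixes definitions. The fields are constructed in Section \ref{s:construction}, and their balls are described in Section \ref{s:balls}. Section \ref{s:poincare} disproves the Poincar\'e inequality, and Section \ref{s:nondiff} builds the non-differentiable functions. Section \ref{s:smooth} treats smooth fields.

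\section{Preliminaries}\label{s:prelim}

Balls are open, and $\lambda B$ is the ball with the same centre as $B$ and $\lambda$ times its radius. A Borel measure $\mu$ is \emph{doubling} if $0<\mu(2B)\leq C\mu(B)<\infty$ for all balls $B$. It is \emph{Ahlfors $Q$-regular} if $C^{-1}r^Q\leq\mu(B(P,r))\leq Cr^Q$ for all $P$ and all $r>0$. Doubling measures satisfy the Lebesgue density theorem. A metric space is \emph{linearly locally contractible} if there is a $\lambda$ such that every ball $B$ is contractible in $\lambda B$.

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $k$ and on the wavelet chosen below. Dependence on the doubling constant of $\mu$ is shown by a subscript.

\subsection{Carnot--Carath\'eodory spaces}
Let $X_1,\ldots,X_m$ be continuous vector fields. An absolutely continuous curve $\gamma$ is \emph{horizontal} if $\gamma'=\sum_i c_iX_i(\gamma)$ for some integrable $c=(c_1,\ldots,c_m)$, and we call $\int|c|$ its length. The \emph{Carnot--Carath\'eodory distance} $d(P,P')$ is the infimum of the lengths of horizontal curves from $P$ to $P'$.

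For a $C^1$ function $u$ put $|\nabla_Hu|=(\sum_i|X_iu|^2)^{1/2}$. By the chain rule, the variation of $u$ along a horizontal curve is at most its length times the supremum of $|\nabla_Hu|$ on it. Thus $|\nabla_Hu|$ bounds the pointwise Lipschitz constant of $u$ with respect to $d$.

\subsection{Poincar\'e inequalities}
A Borel function $g\geq0$ is an \emph{upper gradient} of $u$ if $|u(P)-u(P')|\leq\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $P,P'$. For $u\in C^1$, the function $|\nabla_Hu|$ is an upper gradient. We use the definition of Heinonen and Koskela \cite{HeK}.

\begin{definition}
Let $1\leq p\leq\infty$. A measure $\mu$ supports a \emph{$p$-Poincar\'e inequality} if there are $C,\lambda\geq1$ such that
\begin{equation}\label{e:PI}
\fint_B|u-u_B|\,d\mu\leq Cr\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls $B$ of radius $r$, all locally integrable $u$ and all upper gradients $g$ of $u$. Here $u_B=\fint_Bu\,d\mu$, and for $p=\infty$ the last factor is $\|g\|_{L^\infty(\lambda B)}$. The inequality \emph{fails at $P$} if there are no $C,\lambda$ for which \eqref{e:PI} holds on all sufficiently small balls centred at $P$.
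\end{definition}

\subsection{Lipschitz differentiability spaces}

\begin{definition}
A \emph{chart} in a metric measure space $(S,d,\mu)$ is a Borel set $U\subset S$ of positive measure, together with a Lipschitz map $\Phi\colon S\to\R^\nu$, with the following property. For every Lipschitz $u\colon S\to\R$ and almost every $P\in U$ there is a unique $Du(P)\in\R^\nu$ such that
\[
u(P')-u(P)=Du(P)\cdot(\Phi(P')-\Phi(P))+o(d(P,P'))\qquad\text{as } S\ni P'\to P.
\]
We call $S$ a \emph{Lipschitz differentiability space} if countably many charts cover almost all of it.
\end{definition}

Cheeger \cite{Ch} proved that a complete space with a doubling measure and a $p$-Poincar\'e inequality, $p<\infty$, is a Lipschitz differentiability space.

\subsection{Intervals and wavelets}\label{s:wavelets}
For $l\in\Z$ let $\cD_l$ be the set of intervals $[h4^{-l},(h+1)4^{-l})$ with $h\in\Z$. We call $l$ their \emph{generation} and put $\cD=\bigcup_l\cD_l$. For $I\in\cD$, let $x_I$ be its left endpoint and let $3I$ be the union of $I$ and its two neighbours of the same generation. Let $I_l(x)$ be the interval of $\cD_l$ that contains $x$. The \emph{digit of $x$ at level $l$} is $0,1,2$ or $3$ according to the position of $I_l(x)$ in $I_{l-1}(x)$. We call $0,3$ \emph{outer} digits and $1,2$ \emph{inner} digits.

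We will use the following consequence of carrying in base four.
\begin{equation}\label{e:carry}
\parbox{0.85\textwidth}{If $x'\in 3I_l(x)$, there is at most one level $i\leq l$ at which one of $x,x'$ has an inner digit and the other an outer digit.}
\end{equation}

By a theorem of Daubechies \cite{Da},for every integer $K\geq0$ there is a nonzero, compactly supported, real $\psi\in C^{K+1}(\R)$ that is orthogonal to all polynomials of degree at most $K$, and for which the functions $\psi(2^sx-h)$, $s,h\in\Z$, are pairwise orthogonal. Let $\psi^1,\psi^2$ be two of these functions that are distinct and supported in $(0,1)$, and set
\[
\psi^i_I(x)=\psi^i\Big(\frac{x-x_I}{|I|}\Big),\qquad I\in\cD,\ i=1,2.
\]
Then $\psi_I^i$ is supported in the interior of $I$. These functions are orthogonal to each other and to the polynomials of degree at most $K$.

\section{Construction of the vector fields}\label{s:construction}

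Fix an integer $k\geq0$ and put
\[
K=2k,\qquad n=K+3,\qquad a=k+\tfrac14 .
\]
Note that $a\geq 1/4$ and $K+1-2a=1/2$.

We first sort the levels into three kinds. For $j\geq1$ let $L_j=2^j$. The \emph{$j$th block} consists of $3L_j$ \emph{flat} levels followed by $4L_j\cdot4^j$ \emph{thin} levels. Precisely, given an integer $b_j\geq 1$ we put
\[
t_j=b_j+3L_j,\qquad e_j=t_j+4L_j\cdot 4^j,
\]
and call the level $l$ flat if $b_j<l\leq t_j$ and thin if $t_j<l\leq e_j$. We choose the $b_j$ inductively, with $b_j>e_{j-1}$ for $j\geq2$, and so large that the first $j$ blocks together contain at most $b_j/(8a)$ levels. All levels outside the blocks are \emph{ordinary}. A generation $l$ is \emph{active} if the level $l+1$ is ordinary. Thus the inactive generations are those with $b_j\leq l<e_j$ for some $j$.

For $I\in\cD_l$, let $m(I)$ be the number of levels $i\leq l$ such that either $i$ is flat, or $i$ is thin and the points of $I$ have an inner digit at level $i$. Define
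\[
\Omega_1(I)=4^{-a(l-m(I))},\qquad \Omega_2(I)=4^{-a(l+m(I))}.
\]

\begin{lemma}\label{l:weights}
Let $I\in\cD_l$.
\begin{enumerate}[(i)]
\item $\Omega_1(I)\Omega_2(I)=|I|^{2a}$.
\item If $x\in3I$, then $\Omega_i(I_l(x))\leq4^a\Omega_i(I)$ for $i=1,2$.
\item If $I'\in\cD_{l+1}$ and $I'\subset I$, then
\[
\Omega_1(I')/\Omega_1(I)\in\{1,4^{-a}\},\qquad \Omega_2(I')/\Omega_2(I)\in\{4^{-a},4^{-2a}\}.
\]
The first ratio is $4^{-a}$ if $l$ is active.
\item There is a $J\subset I$ of active generation with $\Omega_1(J)=\Omega_1(I)$.
\item If $l\geq0$, then $\Omega_i(I)\leq4^{-(k+1/8)l}$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (iii) follow from the definition, and (ii) from \eqref{e:carry}. For (iv), take $J=I$ if $l$ is active. If $b_j\leq l<e_j$, take the $J\in\cD_{e_j}$ obtained from $I$ by repeatedly choosing the digit $1$. Finally, the choice of the $b_j$ gives $0\leq m(I)\leq l/(8a)$ for $l\geq0$, which implies (v).
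\end{proof}

Now set
\[
g^i_l=\sum_{I\in\cD_l}\Omega_i(I)\psi_I^i,
\]
except that $g_l^1=0$ when $l$ is inactive. Writing $Tg$ for the Taylor polynomial of $g$ of degree $K$ at $0$, we define
\[
f_i=\sum_{l\geq0}g_l^i+\sum_{l<0}(g_l^i-Tg^i_l),\qquad i=1,2.
\]
By Lemma \ref{l:weights}(v), the derivatives of $g_l^i$ up to order $k$ are $O(4^{-l/8})$ for $l\geq0$. For $l<0$ the derivative of order $K+1$ is $O(4^{(K+1-a)l})$. Hence the first series converges in $C^k$, the second converges locally in $C^{K+1}$, and $f_i\in C^k(\R)$.

We write the points of $\R^{2k+4}=\R\times\R^n$ as $P=(x,z)$, $P'=(x',z')$, and so on.

\begin{definition}
Let $F(x)=(1,x,\ldots,x^K,f_1(x),f_2(x))\in\R^n$. Our vector fields are
\[
X=\partial_x,\qquad Y=F(x)\cdot\nabla_z,
\]
and $d$ is their Carnot--Carath\'eodory distance.
\end{definition}

These fields are $C^k$, and they are pointwise independent because the first entry of $F$ is $1$. Observe that $|x-x'|\leq d(P,P')$, with equality when $z=z'$.

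To study $f_i$ at a given scale, put $S_l^i=f_i-\sum_{l'\geq l}g_{l'}^i$. This function is $C^{K+1}$. For $I\in\cD_l$ let $q_I^i$ be its Taylor polynomial of degree $K$ at $x_I$, and define
\[
\phi_I^i=\frac{f_i-q_I^i}{\Omega_i(I)}.
\]
Integrating the series for $f_i$ term by term gives
\begin{equation}\label{e:coeff}
\int\phi_I^i\,\psi_J^{i'}=
\begin{cases}
\dfrac{\Omega_i(J)}{\Omega_i(I)}\displaystyle\int(\psi_J^i)^2,& i=i',\\[2mm]
0,&i\neq i',
\end{cases}
\end{equation}
provided that $J$ has active generation when $i=i'=1$.

\begin{lemma}\label{l:bounded}
For every $I\in\cD$ and $i=1,2$, we have $|\phi_I^i|\lesssim1$ on $3I$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:weights}(iii), the numbers $\Omega_i(I_{l'}(x))$ do not increase with $l'$, and they drop by a factor of at least $4^a$ after each generation with $g^i_{l'}\not\equiv0$. Therefore
\begin{equation}\label{e:tail}
\sum_{l'\geq l}|g_{l'}^i(x)|\lesssim\Omega_i(I_l(x)).
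\end{equation}
The same item gives $\Omega_i(I_{l'}(x))\leq4^{2a(l-l')}\Omega_i(I_l(x))$ for $l'<l$. Since $2a<K+1$,
\begin{equation}\label{e:head}
|(S_l^i)^{(K+1)}(x)|\lesssim\sum_{l'<l}4^{(K+1)l'}\Omega_i(I_{l'}(x))\lesssim4^{(K+1)l}\Omega_i(I_l(x)).
\end{equation}
If $I\in\cD_l$, then Taylor's theorem, \eqref{e:head} and Lemma \ref{l:weights}(ii) give $|S^i_l-q_I^i|\lesssim\Omega_i(I)$ on $3I$. Adding \eqref{e:tail} proves the lemma.
\end{proof}

\section{Ahlfors regularity and the $\infty$-Poincar\'e inequality}\label{s:balls}

For $I\in\cD$ let $A_I$ be the lower triangular $n\times n$ matrix for which
\[
A_IF(x)=\big(1,\theta,\ldots,\theta^K,\phi_I^1(x),\phi_I^2(x)\big),\qquad \theta=\frac{x-x_I}{|I|}.
\]
Its diagonal entries are $1,|I|^{-1},\ldots,|I|^{-K},\Omega_1(I)^{-1},\Omega_2(I)^{-1}$. So by Lemma \ref{l:weights}(i),
\begin{equation}\label{e:det}
\det A_I=|I|^{-K(K+1)/2-2a}.
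\end{equation}

\begin{lemma}\label{l:basis}
Let $I\in\cD$. Then $|A_IF|\lesssim1$ on $3I$. There is also a nonempty open set $O_I\subset I^n$ such that, for $(x_1,\ldots,x_n)\in O_I$, the matrix with columns $A_IF(x_1),\ldots,A_IF(x_n)$ has an inverse of norm $\lesssim1$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{l:bounded}. For the second, we show that
\begin{equation}\label{e:lower}
|\xi|\lesssim\sup_I|\xi\cdot A_IF|\qquad\text{for all }\xi\in\R^n.
\end{equation}
Write $\xi\cdot A_IF=q(\theta)+\alpha_1\phi_I^1+\alpha_2\phi_I^2$, where $q$ is a polynomial of degree at most $K$, and let $M$ be the supremum in \eqref{e:lower}. Integrating against $\psi_I^2$ and using \eqref{e:coeff} gives $|\alpha_2|\lesssim M$. Integrating against $\psi^1_J$, with $J$ from Lemma \ref{l:weights}(iv), gives $|\alpha_1|\lesssim M$. By Lemma \ref{l:bounded} we then have $|q|\lesssim M$ on $[0,1)$, so the coefficients of $q$ are $O(M)$. This proves \eqref{e:lower}.

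Using \eqref{e:lower} and the continuity of $F$, choose $x_1,\ldots,x_n$ in the interior of $I$, one after another, so that each $A_IF(x_i)$ is at distance $\gtrsim1$ from the span of the previous ones. The determinant of these bounded vectors has absolute value $\gtrsim1$. The same holds in a neighbourhood of $(x_1,\ldots,x_n)$, and Cramer's rule bounds the inverse.
\end{proof}

The next proposition is a ball-box theorem. Its proof uses the same paths as the one in \cite{EL}.

\begin{proposition}\label{p:ballbox}
Let $I\in\cD$.
\begin{enumerate}[(i)]
\item If $x\in I$ and $d(P,P')<|I|$, then $x'\in3I$ and $|A_I(z'-z)|\lesssim d(P,P')$.
\item If $x,x'\in3I$, then $d(P,P')\lesssim|I|+|A_I(z'-z)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along a horizontal curve from $P$ of length less than $|I|$, the first coordinate stays in $3I$. There $|A_IF|\lesssim1$, and (i) follows.

For (ii), take $(x_1,\ldots,x_n)\in O_I$ and write $z'-z=\sum_i\tau_iF(x_i)$. By Lemma \ref{l:basis}, $\sum_i|\tau_i|\lesssim|A_I(z'-z)|$. Start at $P$ and, for $i=1,\ldots,n$ in turn, follow $\pm X$ until the first coordinate is $x_i$ and then follow $Y$ for time $\tau_i$. Finally follow $\pm X$ until the first coordinate is $x'$. This path ends at $P'$ and has length at most $3(n+1)|I|+\sum_i|\tau_i|$.
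\end{proof}

\begin{theorem}\label{t:regular}
The metric $d$ is complete, geodesic and linearly locally contractible, and it induces the Euclidean topology. Lebesgue measure is Ahlfors $Q$-regular for $d$, with $Q=2k^2+5k+9/2$, and supports an $\infty$-Poincar\'e inequality.
\end{theorem}

\begin{proof}
By Proposition \ref{p:ballbox}, $d$ is finite and there are constants $C_0,C_1$ such that, whenever $x\in I\in\cD$,
\begin{equation}\label{e:box}
B(P,|I|)\subset 3I\times\{z':|A_I(z'-z)|\leq C_0|I|\}\subset B(P,C_1|I|).
\end{equation}
The box in the middle is a bounded convex Euclidean neighbourhood of $P$. Also, small $d$-balls about $P$ are small in the Euclidean sense, because $F$ is locally bounded. Thus $d$ is a metric that induces the Euclidean topology, is linearly locally contractible, and has compact closed balls. It is a length metric, and so it is complete and geodesic.

By \eqref{e:det}, the volume of the box is a constant multiple of $|I|^Q$, where
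\[
Q=1+n+\frac{K(K+1)}2+2a=2k^2+5k+\frac92 .
\]
Since $|I|$ can be any power of $4$, \eqref{e:box} gives Ahlfors regularity.

It remains to prove the $\infty$-Poincar\'e inequality. Let $B$ be a ball of radius $r$, and let $I\in\cD$ contain the first coordinate of its centre, with $r\leq|I|<4r$. For $P,P'\in B$ and $(x_1,\ldots,x_n)\in O_I$, consider the path in the proof of Proposition \ref{p:ballbox}(ii). By \eqref{e:box} it has length $\lesssim r$, so it lies in $\lambda B$ for a constant $\lambda$. Parametrize each of its $2n+1$ segments affinely by $[0,1]$.

Let $g$ be an upper gradient of $u$, and let $Z$ be the null set of points of $\lambda B$ at which $g>\|g\|_{L^\infty(\lambda B)}$. The point with a given parameter on a given segment has the form $(y,z+w)$. Here $y$ is a fixed convex combination of $x,x_1,\ldots,x_n,x'$, and $w$ depends only on $z'-z$ and the $x_i$. For almost every $y$, the section of $Z$ over $y$ is null. Taking $z$ and $z'-z$ as independent variables, we see that this point lies outside $Z$ for almost every choice of $P,P',x_1,\ldots,x_n$.

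By Fubini's theorem, almost every pair $P,P'\in B$ is therefore joined by one of these paths that has zero length in $Z$. For such a pair, $|u(P)-u(P')|\lesssim r\|g\|_{L^\infty(\lambda B)}$. Averaging over $P$ and $P'$ gives \eqref{e:PI}.
\end{proof}

\section{Failure of the Poincar\'e inequality}\label{s:poincare}

In this section and the next, $\mu$ is an arbitrary doubling measure on $(\R^{2k+4},d)$. We look at the fields on the scales of the $j$th block. Put
\[
\epsilon_j=4^{-L_j},\qquad\delta_j=4^{-t_j},\qquad\eta_j=4^{-e_j}.
\]
Let $o_j(x)$ be the number of thin levels of the $j$th block at which $x$ has an outer digit, and let
\[
T_j=\{(x,z):o_j(x)<4L_j\}.
\]
This is the set of spikes. Since $a\geq1/4$, we have $4^{-ao_j(x)}\leq\epsilon_j$ off $T_j$.

For $I\in\cD$, let $\ell_I(z)$ be the second to last coordinate of $A_Iz$. We regard $\ell_I$ as a linear function on $\R\times\R^n$, so that
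\begin{equation}\label{e:ell}
X\ell_I=0,\qquad Y\ell_I=\phi_I^1(x).
\end{equation}
The next lemma says that $Y\ell_I$ is small off $T_j$, and yet is large somewhere near every point.

\begin{lemma}\label{l:spikes}
Let $I\in\cD_{b_j+L_j}$.
\begin{enumerate}[(i)]
\item For $x\in3I$ we have $|\phi_I^1(x)|\lesssim\epsilon_j+4^{-ao_j(x)}$.
\item For each $x\in I$ there is an $x^*$ with $|x-x^*|\leq\delta_j$ and $|\phi_I^1(x^*)|\geq c_0$, where $c_0>0$ depends only on the wavelet.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $l=b_j+L_j$. The generations from $b_j$ to $e_j-1$ are inactive, so $S^1_l=S^1_{b_j}$ and $f_1-S^1_l=\sum_{l'\geq e_j}g^1_{l'}$. The weight $\Omega_1$ does not change at flat levels, so
\[
\Omega_1(I_{b_j}(x))=\Omega_1(I_l(x)),\qquad\Omega_1(I_{e_j}(x))=4^{-ao_j(x)}\Omega_1(I_l(x)).
\]
Apply \eqref{e:head} at generation $b_j$ and \eqref{e:tail} at generation $e_j$. With Lemma \ref{l:weights}(ii) we obtain, for $x\in3I$,
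\[
|S_l^1(x)-q_I^1(x)|\lesssim4^{-(K+1)L_j}\Omega_1(I),\qquad|f_1(x)-S^1_l(x)|\lesssim4^{-ao_j(x)}\Omega_1(I).
\]
This proves (i).

For (ii), the interval $I_{t_j}(x)$ has length $\delta_j$ and the same weight $\Omega_1$ as $I$. By Lemma \ref{l:weights}(iv), it contains a $J$ of active generation with $\Omega_1(J)=\Omega_1(I)$. Then \eqref{e:coeff} gives $\sup_J|\phi_I^1|\geq\|\psi^1\|_2^2/\|\psi^1\|_1$, and we take $c_0$ to be half of this number.
\end{proof}

Given $P=(x,z)$ with $x\in I$, and $x^*$ as in (ii), we put $P^\tau=(x,z+\tau F(x^*))$ for $\tau\in\R$. We can reach $P^\tau$ by moving the first coordinate to $x^*$, following $Y$, and moving back. Hence
\begin{equation}\label{e:detour}
d(P,P^\tau)\leq2\delta_j+|\tau|,\qquad\ell_I(P^\tau)-\ell_I(P)=\tau\phi_I^1(x^*).
\end{equation}

Next we show, by a standard porosity argument, that $\mu$ gives little mass to $T_j$.

\begin{lemma}\label{l:digits}
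Let $D$ be a proper subset of $\{0,1,2,3\}$, and let $t\geq0$ and $N\geq1$ be integers. Let $W$ be the set of $(x,z)$ such that the digits of $x$ at levels $t+1,\ldots,t+N$ all lie in $D$. Then $\mu(W\cap B)\lesssim_\mu\mu(B)/N$ for every ball $B$ of radius at least $4^{-t}$.
\end{lemma}

\begin{proof}
Fix a digit $\sigma\notin D$. For $t<i\leq t+N$, let $V_i$ be the set of $(x,z)$ such that $x$ has digits in $D$ at levels $t+1,\ldots,i-1$ and the digit $\sigma$ at level $i$. These sets are pairwise disjoint.

Fix $i$ and put $\rho=4^{-(i-1)}$. For $P=(x,z)\in W$, let $\hat x$ be the midpoint of the subinterval of $I_{i-1}(x)$ with digit $\sigma$ at level $i$, and let $\hat P=(\hat x,z)$. Then $d(P,\hat P)\leq\rho$ and $B(\hat P,\rho/8)\subset V_i$.

Let $P$ range over a maximal $3\rho$-separated subset of $W\cap B$. The balls $B(P,3\rho)$ cover $W\cap B$, while the balls $B(\hat P,\rho/8)$ are disjoint and lie in $3B$. By doubling, $\mu(W\cap B)\lesssim_\mu\mu(V_i\cap3B)$. Summing over $i$ gives $N\mu(W\cap B)\lesssim_\mu\mu(3B)\lesssim_\mu\mu(B)$.
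\end{proof}

Divide the thin levels of the $j$th block into $4L_j$ runs of $4^j$ consecutive levels. A point of $T_j$ has only inner digits on at least one run. Lemma \ref{l:digits} therefore gives
\begin{equation}\label{e:Tsmall}
\mu(T_j\cap B)\lesssim_\mu\frac{L_j}{4^j}\,\mu(B)=2^{-j}\mu(B)
\end{equation}
for every ball $B$ of radius at least $\delta_j$.

\begin{theorem}\label{t:noPI}
Let $\mu$ be any doubling measure on $(\R^{2k+4},d)$ and let $1\leq p<\infty$. Then the $p$-Poincar\'e inequality for $\mu$ fails at every point.
\end{theorem}

\begin{proof}
Fix $P=(x,z)$ and $\lambda\geq1$. For each $j$ let
\[
I=I_{b_j+L_j}(x),\qquad r_j=|I|/\lambda,\qquad B_j=B(P,r_j),\qquad u_j=\ell_I.
\]
Then $r_j\to0$, and $r_j\geq8\delta_j$ for large $j$. Points of $\lambda B_j$ have first coordinate in $3I$. So \eqref{e:ell}, Lemma \ref{l:spikes}(i) and \eqref{e:Tsmall} give
\begin{equation}\label{e:smallgrad}
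\Big(\fint_{\lambda B_j}|\nabla_Hu_j|^p\,d\mu\Big)^{1/p}\lesssim_\mu\epsilon_j+2^{-j/p}\longrightarrow0 .
\end{equation}

On the other hand, let $P'=P^{\tau}$ with $\tau=r_j/4$. By \eqref{e:detour}, for large $j$ we have $d(P,P')\leq r_j/2$ and $|u_j(P')-u_j(P)|\geq c_0r_j/4$. Both points have first coordinate in $I$. By Proposition \ref{p:ballbox}(i), there is a $c\in(0,1/2)$, independent of $j$, such that every value of $u_j$ on $B(P,cr_j)$ differs from every value on $B(P',cr_j)$ by at least $c_0r_j/8$. These two balls lie in $B_j$ and have measure $\gtrsim_\mu\mu(B_j)$. Hence
\[
\fint_{B_j}|u_j-(u_j)_{B_j}|\,d\mu\gtrsim_\mu r_j .
\]
Together with \eqref{e:smallgrad}, this contradicts \eqref{e:PI} for any value of $C$.
\end{proof}

\begin{remark}
The test functions $u_j$ are linear. So the classical form of the inequality, with smooth $u$ and $g=|\nabla_Hu|$, fails as well.
\end{remark}

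\section{Construction of non-differentiable Lipschitz functions}\label{s:nondiff}

The functions $\ell_I$ behave badly over one interval at a time. We first combine them into a function that behaves badly near most points, at a single scale.

\begin{lemma}\label{l:onescale}
There are a constant $C\geq1$, functions $h_j\colon\R^{2k+4}\to\R$ and Borel sets $E_j$ with the following properties.
\begin{enumerate}[(i)]
\item $h_j$ is $C$-Lipschitz for $d$, and $|h_j|\leq\delta_j$.
\item If $P\notin E_j$ and $d(P,P')<\eta_j$, then $|h_j(P)-h_j(P')|\leq C\epsilon_jd(P,P')$.
\item If $P\notin E_j$, there is a $P_j$ with $d(P,P_j)\leq C\delta_j$ and $|h_j(P)-h_j(P_j)|\geq\delta_j$.
\item $\mu$-almost every point lies in only finitely many $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $I\in\cD_{b_j+L_j}$ choose a smooth $\chi_I\colon\R\to[0,1]$, supported in the interior of $I$, that equals $1$ on $I$ outside its first and last subintervals of generation $b_j+2L_j$. We may do this with $|\chi_I'|\lesssim4^{b_j+2L_j}=\epsilon_j/\delta_j$. Define the smooth function
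\[
h_j(x,z)=\delta_j\sum_{I\in\cD_{b_j+L_j}}\chi_I(x)\sin\Big(\frac{\ell_I(z)}{\delta_j}\Big).
\]
Let $E_j$ be the union of $T_j$ and the set of $(x,z)$ for which $x$ has outer digits at all the levels $b_j+L_j+1,\ldots,b_j+2L_j$.

The $\chi_I$ have disjoint supports. So $|h_j|\leq\delta_j$, and \eqref{e:ell} and Lemma \ref{l:spikes}(i) give
\begin{equation}\label{e:gradh}
|\nabla_Hh_j|(x,z)\lesssim\epsilon_j+4^{-ao_j(x)}.
\end{equation}
This proves (i).

Let $P=(x,z)\notin E_j$. On a horizontal curve from $P$ of length less than $\eta_j$, the first coordinate stays in $3I_{e_j}(x)$. There $o_j\geq4L_j-1$, by \eqref{e:carry}. So (ii) also follows from \eqref{e:gradh}.

For (iii), let $I=I_{b_j+L_j}(x)$. Since $P\notin E_j$, we have $\chi_I(x)=1$. By \eqref{e:detour}, as $\tau$ ranges over $[-\pi\delta_j/c_0,\pi\delta_j/c_0]$, the number $\ell_I(P^\tau)/\delta_j$ covers an interval of length at least $2\pi$. Thus $h_j(P^\tau)$ takes both values $\pm\delta_j$, and one of them is at distance at least $\delta_j$ from $h_j(P)$. We let $P_j$ be the corresponding point $P^\tau$.

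Finally, \eqref{e:Tsmall} and Lemma \ref{l:digits} give $\mu(E_j\cap B)\lesssim_\mu2^{-j}\mu(B)$ for every ball $B$ of radius at least $1$. So (iv) follows from the Borel--Cantelli lemma.
\end{proof}

We now add these functions over infinitely many scales.

\begin{theorem}\label{t:nodiff}
Let $\mu$ be any doubling measure on $(\R^{2k+4},d)$. Then no Borel set of positive $\mu$-measure is a Lipschitz differentiability space.
\end{theorem}

\begin{proof}
Suppose that a Borel set $S$ has a chart $(U,\Phi)$, with $\Phi\colon S\to\R^\nu$. We use the notation of Lemma \ref{l:onescale}. Note that $\eta_j\leq\delta_j$, that $\delta_{j+1}/\eta_j\to0$ and that $\sum_j\epsilon_j<\infty$. We can therefore choose $j_0$ so large that
\[
C\delta_{j+1}\leq\frac{\eta_j}{16}\quad\text{for } j\geq j_0,\qquad C^2\sum_{j\geq j_0}\epsilon_j\leq\frac14,
\]
and, by (iv), so that $G=U\setminus\bigcup_{j\geq j_0}E_j$ has positive measure. In particular, $\sum_{i>j}\delta_i\leq\delta_j/15$ for $j\geq j_0$.

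Consider a function $u=\sum_{j\geq j_0}c_jh_j$ with $|c_j|\leq1$. We claim that
\begin{equation}\label{e:lip}
|u(P)-u(P')|\leq(C+5)\,d(P,P')\qquad\text{for all }P\in G,\ P'\in\R^{2k+4}.
\end{equation}
Put $r=d(P,P')$. The terms with $\delta_j\leq r$ contribute at most $4r$, by (i). The terms with $r<\eta_j$ contribute at most $r$, by (ii). Every other term has $r\in[\eta_j,\delta_j)$. These intervals are disjoint, so there is at most one such term, and it contributes at most $Cr$. This proves \eqref{e:lip}.

Next let $P\in G$, suppose that $|c_j|=1$, and take $P_j$ from (iii). For $j_0\leq i<j$ we have $d(P,P_j)\leq C\delta_j<\eta_i$, so (ii) applies to $h_i$. Hence
\begin{equation}\label{e:jump}
|u(P_j)-u(P)|\geq\delta_j-\sum_{j_0\leq i<j}C^2\epsilon_i\delta_j-2\sum_{i>j}\delta_i\geq\frac{\delta_j}2 .
\end{equation}

For $s=0,\ldots,\nu$, let $v_s$ be the sum of the $h_j$ with $j\geq j_0$ and $j\equiv s\pmod{\nu+1}$. By \eqref{e:lip}, $v_s|_G$ is Lipschitz, so it has a Lipschitz extension to $S$. Choose a $\mu$-density point $P\in G$ of $G$ at which all $\nu+1$ extensions are differentiable. Their derivatives at $P$ are linearly dependent. So there are numbers $\beta_s$ with $\max_s|\beta_s|=1$ such that $u=\sum_s\beta_sv_s$ satisfies
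\begin{equation}\label{e:flat}
u(P')-u(P)=o(d(P,P'))\qquad\text{as }G\ni P'\to P.
\end{equation}

This $u$ has the form considered above, with $|c_j|=1$ for infinitely many $j$. For these $j$, take $P_j$ as in \eqref{e:jump}. Since $\mu$ is doubling and $P$ is a density point of $G$, there are $P_j'\in G$ with $d(P_j',P_j)=o(\delta_j)$. By \eqref{e:lip} and \eqref{e:jump}, for large such $j$ we have
\[
|u(P_j')-u(P)|\geq\delta_j/3,\qquad d(P_j',P)\leq2C\delta_j .
\]
This contradicts \eqref{e:flat}.
\end{proof}

\begin{remark}
The proof does not use uniqueness of the derivative. By Cheeger's theorem it therefore also shows that no set of positive measure is bi-Lipschitz equivalent, by a map preserving null sets in both directions, to a subset of a complete doubling space with a $p$-Poincar\'e inequality, $p<\infty$.
\end{remark}

\section{Smooth vector fields}\label{s:smooth}

We finish by explaining why there is no $C^\infty$ example. The argument is a formal version of Nagano's theorem on orbits \cite{Na}. We include it for completeness and claim no novelty for it.

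\begin{proposition}\label{p:smooth}
Let $X_1,\ldots,X_m$ be $C^\infty$ vector fields on $\R^N$ and let $P\in\R^N$. Suppose that the Lebesgue measures of their balls satisfy $0<|B(P,2r)|\leq C|B(P,r)|$ for all small $r$. Then the fields satisfy H\"ormander's condition at $P$.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the real Lie algebra generated by the $X_i$, and let $\mathfrak g_0$ be the subalgebra of fields that vanish at $P$. Choose $Y_1,\ldots,Y_s\in\mathfrak g$ whose values at $P$ form a basis of $\{Z(P):Z\in\mathfrak g\}$. Suppose that $s<N$. Then
\[
(t_1,\ldots,t_s)\mapsto e^{t_sY_s}\circ\cdots\circ e^{t_1Y_1}(P)
\]
parametrizes, near $0$, a submanifold of positive codimension. Let $w$ be a smooth function near $P$ that vanishes on this submanifold and has $dw(P)\neq0$. Differentiating in the $t_i$ gives $Y_1^{\alpha_1}\cdots Y_s^{\alpha_s}w(P)=0$ for every multi-index $\alpha$.

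By the Poincar\'e--Birkhoff--Witt theorem, every product of the $X_i$ is a linear combination of operators $Z_1\cdots Z_qY_1^{\alpha_1}\cdots Y_s^{\alpha_s}$ with $q\geq0$ and $Z_i\in\mathfrak g_0$. Applied to $w$, each of these vanishes at $P$. Hence $X_{i_1}\cdots X_{i_j}w(P)=0$ for every word of length $j\geq0$.

Let $M_j(r)$ be the supremum of $|X_{i_1}\cdots X_{i_j}w|$ over $B(P,r)$ and over all words of length $j$. Integrating along horizontal curves from $P$ gives $M_j(r)\leq\sqrt m\,rM_{j+1}(r)$ for small $r$. Thus $M_0(r)=O(r^j)$ for every $j$. As $dw(P)\neq0$, it follows that $|B(P,r)|=O(r^j)$ for every $j$. But iterating the doubling hypothesis bounds $|B(P,r)|$ from below by a fixed power of $r$. This contradiction shows that $s=N$.
\end{proof}

Near a point where smooth fields satisfy H\"ormander's condition, \eqref{e:PI} holds on small balls for Lebesgue measure, with $p=1$, smooth $u$ and $g=|\nabla_Hu|$. This is Jerison's theorem \cite{Je}; see also \cite{LM}. So local doubling implies the local Poincar\'e inequality for fields of class $C^\infty$, while by Theorems \ref{t:regular} and \ref{t:noPI} it does not do so in any class $C^k$ with $k$ finite.

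\begin{thebibliography}{NSW85}

\bibitem[Bat15]{Ba} D. Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 421--482.

\bibitem[BBP13]{BBP} M. Bramanti, L. Brandolini and M. Pedroni, \emph{Basic properties of nonsmooth H\"ormander's vector fields and Poincar\'e's inequality}, Forum Math. \textbf{25} (2013), 703--769.

\bibitem[BL18]{BL} D. Bate and S. Li, \emph{Differentiability and Poincar\'e-type inequalities in metric measure spaces}, Adv. Math. \textbf{333} (2018), 868--930.

\bibitem[BS05]{BS} J. Barral and S. Seuret, \emph{From multifractal measures to multifractal wavelet series}, J. Fourier Anal. Appl. \textbf{11} (2005), 589--614.

\bibitem[Che99]{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem[Dau88]{Da} I. Daubechies, \emph{Orthonormal bases of compactly supported wavelets}, Comm. Pure Appl. Math. \textbf{41} (1988), 909--996.

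\bibitem[DJS12]{DJS} E. Durand-Cartagena, J. A. Jaramillo and N. Shanmugalingam, \emph{The $\infty$-Poincar\'e inequality on metric measure spaces}, Michigan Math. J. \textbf{61} (2012), 63--85.

\bibitem[DSW12]{DSW} E. Durand-Cartagena, N. Shanmugalingam and A. Williams, \emph{$p$-Poincar\'e inequality versus $\infty$-Poincar\'e inequality: some counterexamples}, Math. Z. \textbf{271} (2012), 447--467.

\bibitem[EL26]{EL} S. Eriksson-Bique and E. Le Donne, \emph{Non-smooth sub-Riemannian manifolds with non-integer dimension and a Poincar\'e inequality}, arXiv:2610.17863 (2026).

\bibitem[Fra91]{Fr} B. Franchi, \emph{Weighted Sobolev--Poincar\'e inequalities and pointwise estimates for a class of degenerate elliptic equations}, Trans. Amer. Math. Soc. \textbf{327} (1991), 125--158.

\bibitem[GN96]{GN} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996), 1081--1144.

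\bibitem[HaK00]{HaK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem[HeK98]{HeK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem[Jer86]{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[Kah69]{Ka} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. \textbf{15} (1969), 185--192.

\bibitem[LM00]{LM} E. Lanconelli and D. Morbidelli, \emph{On the Poincar\'e inequality for vector fields}, Ark. Mat. \textbf{38} (2000), 327--342.

\bibitem[MM12]{MM} A. Montanari and D. Morbidelli, \emph{Nonsmooth H\"ormander vector fields and their control balls}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2339--2375.

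\bibitem[Nag66]{Na} T. Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan \textbf{18} (1966), 398--404.

\bibitem[NSW85]{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem[Sch16]{Sc} A. Schioppa, \emph{Derivations and Alberti representations}, Adv. Math. \textbf{293} (2016), 436--528.

\bibitem[SW06]{SW} E. T. Sawyer and R. L. Wheeden, \emph{H\"older continuity of weak solutions to subelliptic equations with rough coefficients}, Mem. Amer. Math. Soc. \textbf{180} (2006), no. 847.

\bibitem[Var87]{Va} N. Th. Varopoulos, \emph{Fonctions harmoniques sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 519--521.

\end{thebibliography}
\end{document}
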